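\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Res}{Res}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{The number of Cartier points on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Cartier points of a curve that is neither hyperelliptic nor superspecial satisfy the Weil--Serre bound. Their number is at most $\max(4g-4,3g+7)$, in every characteristic $p$, unless they are the rational points of a model of the curve over $\F_p$. For $p\geq 17$, the Jacobian of such an exceptional model is isogenous to a power of an elliptic curve.
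\end{abstract}

\maketitle

%=========================================================================
\section{Introduction}\label{sec:intro}
%=========================================================================
Fix a prime $p$ and an algebraically closed field $k$ containing $\F_p$. Let $X$ be a smooth connected projective curve of genus $g\geq 2$ over $k$. The Cartier operator $\cC$ \cite{Cartier} is a $p^{-1}$-linear endomorphism of
$$
H:=\HH^0(X,\Omega^1_X).
$$
Its stable rank $\gamma$ is the {\em $p$-rank} of $X$. The curve is {\em ordinary} if $\gamma=g$ and {\em superspecial} if $\cC=0$. For $P\in X(k)$, the forms vanishing at $P$ make up a hyperplane $H(-P)$ of $H$, and $P$ is a {\em Cartier point} if
$$
\cC(H(-P))\subset H(-P).
$$
It is of {\em type 1} if the induced map on $H/H(-P)$ is zero, and of {\em type 2} otherwise.

Every point of a superspecial curve is a Cartier point. Baker \cite{Baker} used these points to give a new proof of Ekedahl's bound $g\leq p(p-1)/2$ for superspecial curves \cite{Ekedahl}, and he studied how many of them other curves can have. For a curve that is neither superspecial nor ordinary, he showed that there are at most $2g-2$ points of type 1 and at most
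$$
\min\left(2g-2,\ \delta\,\frac{p^\gamma-1}{p-1}\right)
$$
points of type 2, where $\delta$ is the degree of the canonical map. Camacho-Navarro \cite{CN} reviews these bounds and examines them in genus $4$.

This leaves the ordinary curves, which are dense in the moduli space. The count $\delta(p^g-1)/(p-1)$ still applies to them, as does the bound $(2g-2)(p+1)$ obtained from a pencil of forms fixed by $\cC$. The bound $2g-2$, however, comes from a nonzero form on which $\cC$ is nilpotent, and an ordinary curve has none. In this paper we treat the ordinary case. We show that a bound linear in $g$ and independent of $p$ holds outside an explicit class of curves, and that it can fail inside this class.

The arguments apply to all iterates of $\cC$. For $q=p^d$, put
$$
S_q(X):=\{P\in X(k)\mid \cC^d(H(-P))\subset H(-P)\},
$$
so that $S_p(X)$ is the set of Cartier points. If $X_0$ is a model of $X$ over $\F_q$, then $\cC^d$ is an $\F_q$-linear endomorphism of $\HH^0(X_0,\Omega^1_{X_0})$. We call $X_0$ a {\em scalar model} if this endomorphism is multiplication by an element of $\F_q^\times$. Finally, set
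$$
b(g):=\max(4g-4,\ 3g+7).
$$

We prove the following.
\begin{thm}\label{thm:main}
Let $q=p^d$, and let $X$ be a curve of genus $g\geq 2$ with $\cC^d\neq 0$.
\begin{enumerate}
\item If $X$ is not ordinary, then $\#S_q(X)\leq 2g$.
\item Suppose that $X$ is ordinary and not hyperelliptic. If $X$ has a scalar model $X_0$ over $\F_q$, then $S_q(X)=X_0(\F_q)$. If it has none, then
$$
\#S_q(X)\leq b(g).
$$
\item Suppose that $X$ is ordinary and hyperelliptic, and that $\#S_q(X)>2g+2$. Then $S_q(X)=x^{-1}(\bP^1(\F_q))$ for some map $x:X\to\bP^1$ of degree $2$. If in addition $q=p$ is odd, then $g\leq (p+1)/2$.
\end{enumerate}
\end{thm}

In particular, Cartier points obey the bound of Weil and Serre for rational points, although $X$ is not assumed to be defined over a finite field.
\begin{cor}\label{cor:weil}
If $X$ is not hyperelliptic and $\cC^d\neq 0$, then
$$
\#S_q(X)\leq q+1+g\lfloor 2\sqrt q\rfloor.
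$$
For $q\geq 4$, equality holds if and only if $X$ has a model over $\F_q$ with this number of rational points.
\end{cor}
For example, there is a curve of genus $3$ over $\F_{19}$ with $44$ rational points \cite{Top}. It is not hyperelliptic, since $44>2\cdot 20$, and it has exactly $44$ Cartier points, so it attains the bound.

For $q=p$ the exceptional curves are very special.
\begin{cor}\label{cor:jacobian}
Let $X$ be neither hyperelliptic nor superspecial. If $p\geq 17$ and $X$ has more than $b(g)$ Cartier points, then $X$ has a model over $\F_p$ whose Jacobian is $\F_p$-isogenous to $E^g$ for an ordinary elliptic curve $E$. Conversely, for any $p$, if $X$ has such a model and $E$ has trace $a$, then $X$ has exactly $p+1-ga$ Cartier points.
\end{cor}
Thus, for fixed $g\geq3$, the number of Cartier points on these curves is bounded independently of $p$ if and only if such models exist for only finitely many $p$. This ties the question to the problem of Ekedahl and Serre on completely decomposable Jacobians \cite{ES}. For $g=3$ the number is unbounded, by Remark \ref{rmk:fermat}.

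Since $b(g)$ does not depend on $q$, we also get a bound for all iterates at once.
\begin{cor}\label{cor:periodic}
Let $X$ be a nonhyperelliptic curve of positive $p$-rank that has no model over a finite field. Then $\bigcup_{d\geq1}S_{p^d}(X)$ has at most $b(g)$ elements.
\end{cor}

The linear growth of $b(g)$ is necessary, by Remark \ref{rmk:linear}. We do not know whether its leading coefficient is the best possible.

Section \ref{sec:points} collects the basic properties of Cartier points and deals with curves that are not ordinary. Section \ref{sec:canonical} compares the canonical image of an ordinary curve with its Frobenius conjugate. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:number}.

%=========================================================================
\section{Cartier points}\label{sec:points}
%=========================================================================
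We begin with some standard semilinear algebra, for which see \cite[\S14]{Mumford}. If $T$ is a bijective $q$-linear or $q^{-1}$-linear endomorphism of a finite-dimensional $k$-vector space $W$, then the fixed vectors of $T$ form an $\F_q$-structure on $W$. Applying this to subspaces, we see that a subspace is stable under $T$ if and only if it is spanned by fixed vectors.

There is a decomposition
$$
H=H^s\oplus H^n
$$
into $\cC$-stable subspaces, where $\cC$ is bijective on $H^s$ and nilpotent on $H^n$, and $\dim H^s=\gamma$. As for $d=1$, a point $P\in S_q(X)$ is said to be of type 1 if $\cC^d$ induces zero on the line $H/H(-P)$, and of type 2 if it induces a bijection. Then
\begin{equation}\label{eqn:types}
\begin{aligned}
\cC^d(H)&\subset H(-P) &&\text{if $P$ is of type 1},\\
H^n&\subset H(-P) &&\text{if $P$ is of type 2}.
\end{aligned}
\end{equation}
Baker's bounds rest on these inclusions. Clifford's theorem allows us to treat the two types together.

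\begin{lemma}\label{lem:nonordinary}
Suppose that $X$ is not ordinary and that $m:=\dim\cC^d(H)$ is positive. Then $S_q(X)$ contains at most $2(g-m)$ points of type 1 and at most $2\gamma$ points of type 2. In particular, $\#S_q(X)\leq 2g$.
\end{lemma}
\begin{proof}
Suppose that a subspace of $H$ of dimension $r\geq1$ vanishes on a reduced divisor $D$, and let $K$ be a canonical divisor. The class $K-D$ is effective and special, so Clifford's theorem \cite[IV.5.4]{Hartshorne} gives
$$
2(r-1)\leq 2g-2-\deg D.
$$
That is, $\deg D\leq 2(g-r)$. By \eqref{eqn:types}, we may apply this to $\cC^d(H)$ with $r=m$, and to $H^n$ with $r=g-\gamma$. The last assertion follows from $m\geq\gamma$.
\end{proof}

We also recall the local description of Cartier points, which goes back to \cite{Baker}.
\begin{lemma}\label{lem:function}
Let $t$ be a uniformizer at $P$. Then $P\in S_p(X)$ if and only if some function regular outside $P$ has principal part $t^{-p}-\lambda t^{-1}$ at $P$, with $\lambda\in k$. The point is of type 2 if and only if $\lambda\neq0$.
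\end{lemma}
\begin{proof}
For $\omega\in H$ write $\omega=\sum_{n\geq1}a_n(\omega)t^{n-1}dt$. Then $H(-P)=\ker a_1$ and $a_1(\cC\omega)^p=a_p(\omega)$. Hence $P$ is a Cartier point if and only if the linear forms $a_p$ and $a_1$ satisfy $a_p=\lambda a_1$ for some $\lambda$, and type 1 means $\lambda=0$. This relation says that
$$
\Res_P\bigl((t^{-p}-\lambda t^{-1})\,\omega\bigr)=0\quad\text{for all $\omega\in H$}.
$$
By Serre duality, it is equivalent to the existence of the function.
\end{proof}

%=========================================================================
\section{The canonical curve}\label{sec:canonical}
%=========================================================================
Throughout this section $X$ is ordinary. Choose a basis $\omega_1,\ldots,\omega_g$ of $H$ fixed by $\cC$, and let
$$
\phi=(\omega_1:\cdots:\omega_g):X\to\bP^{g-1}
$$
be the canonical map in these coordinates. Its image $Y$ is a canonical curve isomorphic to $X$ if $X$ is not hyperelliptic, and a rational normal curve if $X$ is hyperelliptic. Let $Y'$ be the curve obtained by raising the coefficients of the equations of $Y$ to the power $q$. Since $a\mapsto a^q$ is an automorphism of $k$, the curve $Y'$ is again a canonical curve or a rational normal curve, respectively.

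We use the familiar device of intersecting a variety with its conjugate. The description of Cartier points as rational points in the next lemma is the one behind Baker's count $\delta(p^\gamma-1)/(p-1)$.

\begin{lemma}\label{lem:rational}
We have $S_q(X)=\phi^{-1}(\bP^{g-1}(\F_q))$, and hence $\phi(S_q(X))\subset Y\cap Y'$. If $Y=Y'$, then $Y$ is the base change of a curve $Y_0\subset\bP^{g-1}_{\F_q}$.
\end{lemma}
\begin{proof}
The fixed vectors of $\cC^d$ are the $\F_q$-linear combinations of the $\omega_i$. If $\phi(P)=(z_1:\cdots:z_g)$, then $H(-P)$ consists of the forms $\sum c_i\omega_i$ with $\sum c_iz_i=0$. It is spanned by fixed vectors exactly when $\phi(P)$ is $\F_q$-rational. An $\F_q$-rational point of $Y$ also satisfies the equations of $Y'$.

If $Y=Y'$, then each graded piece of the ideal of $Y$ is stable under raising coefficients to the power $q$. It is therefore spanned by polynomials over $\F_q$.
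\end{proof}

\begin{thm}\label{thm:descent}
Let $X$ be ordinary and not hyperelliptic. If $Y=Y'$, then $X$ has a scalar model over $\F_q$. For every scalar model $X_0$ over $\F_q$, one has $S_q(X)=X_0(\F_q)$.
\end{thm}
\begin{proof}
Suppose that $Y=Y'$, and identify $X$ with $Y$. Then $X_0:=Y_0$ is a model of $X$. On $X$ there is an isomorphism $\iota:\cO(1)\to\Omega^1_X$ taking the coordinates to $\omega_1,\ldots,\omega_g$. It follows that $\HH^0(X_0,\Omega^1_{X_0}(-1))$ is one-dimensional, and that $\iota=\lambda\iota_0$, where $\iota_0$ is a generator of this space and $\lambda\in k^\times$. The forms $\eta_i:=\lambda^{-1}\omega_i$ are thus a basis of $\HH^0(X_0,\Omega^1_{X_0})$, and
$$
\cC^d(\eta_i)=\lambda^{-1/q}\omega_i=\lambda^{1-1/q}\eta_i.
$$
Since $\cC^d$ preserves the forms defined over $\F_q$, the factor $\lambda^{1-1/q}$ lies in $\F_q^\times$.

Now let $X_0$ be any model over $\F_q$ such that $\cC^d$ acts on $H_0:=\HH^0(X_0,\Omega^1_{X_0})$ as $c\in\F_q^\times$. Choose $\lambda\in k$ with $\lambda^{q-1}=c$. Then $\lambda^{1/q}c=\lambda$, so the space of fixed vectors of $\cC^d$ is $\lambda H_0$. Hence $P\in S_q(X)$ if and only if $H(-P)$ is spanned by elements of $H_0$. This says that the image of $P$ under the canonical embedding of $X_0$ is $\F_q$-rational, that is, $P\in X_0(\F_q)$.
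\end{proof}

\begin{rmk}\label{rmk:fermat}
Let $p\equiv1\pmod4$, and let $X_0$ be the quartic $x^4+y^4+z^4=0$ over $\F_p$. The diagonal automorphisms are defined over $\F_p$ and split $H_0$ into three lines with distinct characters. The permutations of $x,y,z$ permute these lines transitively. Since $\cC$ commutes with all these automorphisms, it is a scalar on $H_0$. This scalar is nonzero, because $X_0$ is a separable cover of the ordinary elliptic curve $v^2+u^4+1=0$. So the Fermat quartic has at least $p+1-6\sqrt p$ Cartier points.
\end{rmk}

For hyperelliptic curves we compute $\cC$ by splitting a polynomial into $p$th power components, as in \cite{Yui} and \cite[Section 3]{Elkin}. It is convenient to expand in powers of $x-x^p$ instead of $x$.

\begin{lemma}\label{lem:hyperelliptic}
Let $X$ be ordinary and hyperelliptic, with $Y=Y'$. Then $S_q(X)=x^{-1}(\bP^1(\F_q))$ for some map $x:X\to\bP^1$ of degree $2$. If $q=p$ is odd, then $g\leq(p+1)/2$.
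\end{lemma}
\begin{proof}
The curve $Y_0$ has genus zero over a finite field, so it is isomorphic to $\bP^1_{\F_q}$. Composing $\phi$ with such an isomorphism gives $x$, and the first claim follows from Lemma \ref{lem:rational}.

Let $q=p$ be odd. The curve $Y_0$ is embedded by the complete linear system of degree $g-1$. Therefore the $\F_p$-span of the $\omega_i$ has a basis $\omega,x\omega,\ldots,x^{g-1}\omega$, where $\omega$ has divisor $(g-1)x^*(\infty)$. We may write $\omega=dx/y$, with $y^2=f(x)$ and $f$ squarefree of degree at least $2g+1$.

Put $z=x-x^p$, so that $dz=dx$. The powers $1,z,\ldots,z^{p-1}$ are a basis of $k[x]$ over $k[x^p]$, and hence
$$
f^{(p-1)/2}=\sum_{j=0}^{p-1}f_j^p\,z^j
$$
with $f_j\in k[x]$. Since $\omega=y^{-p}f^{(p-1)/2}dz$, we get
$$
\cC(z^i\omega)=f_{p-1-i}\,\omega\qquad(0\leq i\leq p-1).
$$
On the other hand, $\cC(\omega)=\omega$, and for $1\leq i\leq g-1$,
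$$
\cC(z^i\omega)=\sum_{l=0}^{i}\binom il(-x)^{i-l}\,\cC(x^l\omega)=(x-x)^i\omega=0.
$$
With $r=\min(g,p)$, this shows that $f_{p-1}=1$ and $f_{p-2}=\cdots=f_{p-r}=0$. Consequently,
$$
\left(\frac{d}{dx}\right)^{p-r}f^{(p-1)/2}=\frac{(p-1)!}{(r-1)!}\,z^{r-1}.
$$
If $g>(p+1)/2$, then $p-r<(p-1)/2$, so $f$ divides the left side. As $f$ is squarefree, it divides $z$. This gives $2g+1\leq p$, a contradiction.
\end{proof}

%=========================================================================
\section{Number of Cartier points}\label{sec:number}
%=========================================================================
To handle the case $Y\neq Y'$ we use the theorem of Enriques, Babbage and Petri, proved in all characteristics by Saint-Donat \cite{SD}. It says that the intersection of the quadrics containing a canonical curve $Y$ of genus $g\geq5$ is $Y$ itself, with two exceptions. If $Y$ is trigonal, the intersection is the rational normal scroll of degree $g-2$ swept out by the lines spanned by the divisors of the trigonal pencil. If $Y$ is isomorphic to a plane quintic, it is a Veronese surface.

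\begin{lemma}\label{lem:intersection}
Let $g\geq3$. Two distinct canonical curves of genus $g$ in $\bP^{g-1}$ have at most $b(g)$ common points. Two distinct rational normal curves in $\bP^{g-1}$ have at most $g+1$.
\end{lemma}
\begin{proof}
Any $g+2$ points of a rational normal curve in $\bP^{g-1}$ are in linearly general position, and such points lie on only one rational normal curve \cite[Theorem 1.18]{Harris}. This proves the second statement.

Let $Y\neq Y'$ be canonical curves. If $g=3$, they are plane quartics and have at most $16=3g+7$ common points. If $g=4$, then $Y$ is the intersection of a quadric and a cubic. One of these does not contain $Y'$, so there are at most $18$ common points.

Let $g\geq5$. If some quadric contains $Y$ but not $Y'$, then B\'ezout's theorem gives
$$
\#(Y\cap Y')\leq 2\deg Y'=4g-4.
$$
Otherwise $Y$ is one of the two exceptions, and $Y'$ lies on the corresponding surface $\Sigma$. If $\Sigma$ is a Veronese surface, then $g=6$ and both curves correspond to plane quintics. They have at most $25=3g+7$ common points.

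Suppose that $\Sigma$ is a scroll. It is not a cone. Indeed, if the lines spanned by two general divisors $D,D'$ of the trigonal pencil met, then $D+D'$ would span a plane. Riemann--Roch would then give $h^0(D+D')=4$, which is impossible for a nonhyperelliptic curve of genus at least $5$ by the equality case of Clifford's theorem. So $\Sigma$ is smooth. Its Picard group is generated by the hyperplane class $L$ and the ruling $R$, with $L^2=g-2$, $L\cdot R=1$ and $R^2=0$. From $Y\cdot R=3$ and $Y\cdot L=2g-2$ we find
$$
Y\sim 3L-(g-4)R.
$$
The ruling defines a map $Y'\to\bP^1$ of degree $Y'\cdot R$. This degree is at least $3$, since $Y'$ is not hyperelliptic. Therefore
\[
\#(Y\cap Y')\leq Y\cdot Y'\leq 3(2g-2)-3(g-4)=3g+6.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Lemma \ref{lem:nonordinary}.

The first assertion of part (2) is contained in Theorem \ref{thm:descent}. If there is no scalar model, the same theorem shows that $Y\neq Y'$. Since $\phi$ is injective, Lemmas \ref{lem:rational} and \ref{lem:intersection} give $\#S_q(X)\leq b(g)$.

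In part (3), the map $\phi$ has degree $2$, so $Y\cap Y'$ has more than $g+1$ points. Hence $Y=Y'$, by Lemma \ref{lem:intersection} if $g\geq3$ and trivially if $g=2$. Lemma \ref{lem:hyperelliptic} completes the proof.
\end{proof}

\begin{rmk}\label{rmk:linear}
Let $p=3$ and $r\geq5$, and let $\alpha_1,\ldots,\alpha_r\in k$ be distinct. The curve
$$
y^3-y=\sum_{i=1}^r\frac1{x-\alpha_i}
$$
has genus $g=2r-2$ and is ordinary by the Deuring--Shafarevich formula. By Castelnuovo's inequality it is not hyperelliptic, and its trigonal pencil is unique. At the point above $\alpha_i$, the function $t=1/y$ is a uniformizer and $1/(x-\alpha_i)$ has principal part $t^{-3}-t^{-1}$. So there are at least $r=g/2+1$ Cartier points. On a scalar model over $\F_3$ these points would be rational. The trigonal pencil would map them to $r$ distinct rational points of a curve of genus zero over $\F_3$, which has only four. Hence there is no scalar model over $\F_3$, and $b(g)$ cannot be replaced by a sublinear function.
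\end{rmk}

For the corollaries, let $X_0$ be a curve over $\F_q$ with Jacobian $J$. Let $\pi$ be the Frobenius endomorphism of $J$, and put $V=q/\pi$. The endomorphisms $\pi$ and $V$ are central and semisimple, and the Rosati involution interchanges them \cite{Mumford, Tate}. On $\HH^0(J,\Omega^1_J)\cong\HH^0(X_0,\Omega^1_{X_0})$, the endomorphism $\pi$ acts as zero and $V$ acts as $\cC^d$ \cite{Oda}. In particular, for an integer $a$,
\begin{equation}\label{eqn:trace}
\pi+V=a\quad\Longrightarrow\quad \cC^d=a\ \text{ on }\HH^0(X_0,\Omega^1_{X_0}).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:weil}]
Put $M=\lfloor2\sqrt q\rfloor$. Serre \cite{Serre} proved that $\#X_0(\F_q)\leq q+1+gM$, with equality if and only if every eigenvalue $\rho$ of $\pi$ satisfies $\rho+\bar\rho=-M$.

Let $q\geq4$. Since $g\geq3$, we have
$$
q+1+gM\geq 4g+5>b(g)\geq 2g.
$$
By Theorem \ref{thm:main}, the asserted inequality is strict unless $S_q(X)=X_0(\F_q)$ for a model $X_0$, and in that case it is Serre's bound. Conversely, if a model $X_0$ attains Serre's bound, then $\pi+V=-M$ by semisimplicity. By \eqref{eqn:trace} and the hypothesis $\cC^d\neq0$, this model is scalar. Hence $X$ is ordinary and $S_q(X)=X_0(\F_q)$.

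If $q=2$, a Cartier point would give a function of degree $2$ by Lemma \ref{lem:function}, so there are none. If $q=3$, the bound to be proved is $3g+4$, and we may assume that $X$ is ordinary. For $g=3$ it follows from Lemma \ref{lem:rational}, as $\#\bP^2(\F_3)=13$. For $g\geq4$, the curve has at most two trigonal pencils. Every Cartier point $P$ is of type 2, and so gives a function $u$ of degree $3$ such that $du$ has a double pole at $P$. Thus $u$ is separable, and $d(1/u)$ vanishes to order $4$ at $P$. The ramification divisor of a separable trigonal pencil has degree $2g+4$. Hence there are at most $2(2g+4)/4=g+2$ Cartier points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jacobian}]
Suppose that $X$ has more than $b(g)$ Cartier points. By Theorem \ref{thm:main}, it is ordinary and has a scalar model $X_0$ over $\F_p$. Let $c$ be an integer representing the scalar, and put $\alpha=\pi+V-c$. The differential of $\alpha$ is zero, so $\alpha=\beta\pi$ for some endomorphism $\beta$ of $J$. The Rosati involution $\dagger$ fixes $\alpha$, so also $\alpha=\beta^\dagger V$. As $J$ is ordinary,
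$$
J[p]=\ker\pi\oplus\ker V.
$$
Therefore $\alpha$ kills $J[p]$, and $\alpha=p\theta$ for some endomorphism $\theta$.

The characteristic polynomial of $\theta$ is monic with integer coefficients. Its roots are the numbers $(\rho+\bar\rho-c)/p$, where $\rho$ runs through the eigenvalues of $\pi$. They lie in a real interval of length $4/\sqrt p$, which is less than $1$ for $p\geq17$. The difference of two roots is thus an algebraic integer all of whose conjugates have absolute value less than $1$, so it is zero. It follows that $\rho+\bar\rho$ is the same integer $a$ for all $\rho$, with $a\equiv c\not\equiv0\pmod p$. The characteristic polynomial of $\pi$ is then $(T^2-aT+p)^g$. Since $p\nmid a$ and $a^2<4p$, there is an ordinary elliptic curve $E$ over $\F_p$ with trace $a$ \cite[Theorem 4.1]{Waterhouse}. Abelian varieties over $\F_p$ with the same characteristic polynomial are isogenous \cite{Tate}, so $J$ is isogenous to $E^g$.

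Conversely, if $J$ is isogenous to $E^g$ with $E$ ordinary of trace $a$, then $\pi+V=a$ and $p\nmid a$. By \eqref{eqn:trace} the model is scalar, so $\#S_p(X)=\#X_0(\F_p)=p+1-ga$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:periodic}]
Since the $p$-rank is positive, no power of $\cC$ is zero. By Theorem \ref{thm:main}, each set $S_{p^d}(X)$ has at most $b(g)$ elements. If $d$ divides $e$, then $S_{p^d}(X)\subset S_{p^e}(X)$. So every finite subset of the union lies in one of these sets.
\end{proof}

%=========================================================================
%=========================================================================
\end{document}
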